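\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{conv}[lem]{Convention}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\sh}{sh}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\V}{\mathcal V}
\newcommand{\TT}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\Sm}{\mathcal Sm}
\newcommand{\Smk}{\mathsf{Sm}_k}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Aone}{\mathbb A^1}
\newcommand{\DM}{DM_{\A}}
\newcommand{\DMe}{DM_{\A}^{\mathsf{eff}}}
\newcommand{\ROm}{\mathbf R\Omega}
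\newcommand{\otL}{\otimes^{\mathbf L}}

\begin{document}

\title{A short proof of the reconstruction of big motives from enriched functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonart's two models for the category of big motives are derived from the
invertibility of a shift functor and one diagram involving duality. An example
shows that, in the second model, cancellation has to be imposed at every smooth
scheme.
\end{abstract}

\keywords{Triangulated categories of motives, enriched functors, duality}
\subjclass[2020]{14F42, 18D20, 18G80}

\maketitle
\tableofcontents

\section{Introduction}

Voevodsky's effective motives~\cite{V} are the $\Aone$-local complexes of
Nisnevich sheaves with transfers, and big motives are spectra of such complexes.
Garkusha~\cite{G} constructs a category of big motives $\DM$ in the same way
for any symmetric monoidal strict $V$-category of correspondences $\A$.

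Suppose that $\A$ has the cancellation property, and let $\V$ be the category of
Nisnevich $\A$-sheaves. By analogy with framed spectral functors~\cite{GP} and
motivic $\Gamma$-spaces~\cite{GPO}, Bonart~\cite{B1} describes $\DM$ by
$\V$-enriched functors. These are defined either on the $\V$-category $\Sm$ of
smooth schemes or on its subcategory $\CC$ of powers of $\Gm$. The purpose of
this paper is to give short proofs of his two reconstruction theorems. The first
of them is integral (see Theorem~\ref{cthm}).

\begin{thmm}
Let $\DM[\CC]\subset D([\CC,\V])$ consist of the complexes that are strictly
local for the families $\Aone_1$ and $\tau$. Then
$$ev_{\Gm}:\DM[\CC]\to\DM$$
is an equivalence of compactly generated triangulated categories.
\end{thmm}

The second holds away from the exponential characteristic $p$ of the base field
(see Theorem~\ref{mainthm}).

\begin{thmm}
Let $\DM[\Sm]\subset D([\Sm,\V])$ consist of the complexes that are strictly
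local for the families $\Aone_1$, $\tau$, $\Aone_2$ and $Nis$, where $\tau$
expresses cancellation at every smooth scheme. Then
$$ev_{\Gm}:\DM[\Sm][1/p]\to\DM[1/p]$$
is an equivalence of compactly generated triangulated categories.
\end{thmm}

The proof has two steps. Cancellation says that the shift
$F\mapsto F(\Gm^{\wedge1}\otimes-)$ is invertible. Together with the Yoneda
lemma, this gives $ev_{\Gm}$ a fully faithful left adjoint in both cases. It
remains to see that $ev_{\Gm}$ detects zero objects. For $\CC$ this is clear.
For $\Sm$, duality shows that an iterated cancellation map of $F$ factors
through the value of $F$ at some $\Gm^{\wedge d}$.

The generators we use, and the idea of detecting zero objects by Riou's duality
theorem~\cite{LYZ}, come from~\cite{B1}. The proof given there also needs Day
convolution and monoidal Bousfield localizations of functor categories,
recollements~\cite{GJ}, an extension of enriched functors to motivic spaces,
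trispectra, and a theorem of R\"ondigs--\O stv\ae r~\cite[Corollary~56]{RO}.
We use none of these. Our first step adapts the classical invertibility of the
shift on $\Omega$-spectra (see~\cite[\S3]{H}). Our second adapts the standard
proof that lax module functors over a rigid category are strong
(see~\cite[\S2]{DSS}), a principle that also underlies the theorem
of~\cite{RO}.

Three points about the statements need attention.

\begin{enumerate}
\item[(a)] In~\cite{B1} the family $\tau$ imposes cancellation only at the
objects $\Gm^{\wedge n}$. For $\CC$ this makes no difference. For $\Sm$
\emph{the theorem is false with that definition}, already for finite
correspondences over $\mathbb C$ (Proposition~\ref{counter}). Cancellation at
all schemes is what the proof of~\cite[Lemma~8.1]{B1} uses. It is also the axiom
of~\cite[Axioms~1.1]{GPO} and of the sequel~\cite[Definition~2.1]{B2}.

\item[(b)] We write $[1/p]$ for localization away from $p$, as in~\cite{G,B2}.
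In~\cite{B1} it is described as tensoring all morphism groups with
$\mathbb Z[1/p]$. The two agree in characteristic zero and on morphisms out of
compact objects. The latter operation does not preserve generation: for finite
correspondences and $p>1$, the motive $\bigoplus_n\mathbb Z/p^n$ stays nonzero
but becomes orthogonal to all the compact generators.

\item[(c)] Strict locality is defined in~\cite[Definition~4.3]{B1} as a property
of a pointwise locally fibrant replacement. The statements therefore presuppose,
there and here, that such replacements exist. We prove this for all the examples
listed in~\cite{B1} (Lemma~\ref{examples}). For an abstract $\A$ we keep it as a
prerequisite of the definition and do not prove it; see
Remark~\ref{flatremark}.
\end{enumerate}

\subsubsection*{\bf Notation}
The following symbols keep their meaning in all sections.

\medskip
\begin{tabular}{l|l}
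$k$, $p$ & the base field and its exponential characteristic\\
$\Smk$ & smooth separated $k$-schemes of finite type\\
$\V$, $[-,-]$ & Nisnevich $\A$-sheaves and their internal Hom\\
$X$ & a smooth scheme, and also the sheaf $\A(-,X)_{\mathsf{nis}}$\\
$G$, $G^n$ & the summand $\Gm^{\wedge1}$ of $\Gm$ in $\V$, and its tensor powers\\
$\Omega$ & the functor $[G,-]$\\
$C_*$ & the Suslin complex\\
$H^n(Z,-)$ & Nisnevich hypercohomology of $Z\in\Smk$\\
$ev$ & the evaluation functor $ev_{\Gm}$
\end{tabular}

\section{Categories of correspondences}

We fix an additive symmetric monoidal strict $V$-category of correspondences
$\A$ in the sense of~\cite[\S2]{G}. Thus $\V$ is a closed symmetric monoidal
Grothendieck category, in which $X\otimes Y=X\times Y$ and $\emptyset=0$. An
elementary Nisnevich square, with $U\subset X$ open, $X'\to X$ \'etale and
$U'=U\times_XX'$, gives a complex
$$Q=(U'\to U\oplus X'\to X),$$
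which is required to be acyclic in $\V$. We call $Q$ a \emph{Nisnevich complex}.
A complex of sheaves $K$ is \emph{locally fibrant} if the complex of abelian
groups $\Hom^\bullet(Q,K)$ is acyclic for every $Q$.

We use the following standard facts about the construction of $\DM$;
see~\cite[\S\S2--3]{G}, \cite{CD} and~\cite{H}.

\begin{enumerate}
\item[(M1)] The smooth schemes $Z$ are compact generators of $D(\V)$, and
$\Hom(Z,K[n])=H^n(Z,K)$. Resolutions by sums of representable sheaves define a
derived tensor product, with natural associative maps $K\otL K'\to K\otimes K'$.
If $K$ is locally fibrant, then $H^n(Z,K)=H^n(K(Z))$. In this case $\Omega K$ is
locally fibrant too, and it computes the right adjoint $\ROm$ of $-\otL G$.

\item[(M2)] The functor $C_*$ preserves quasi-isomorphisms, and $K\to C_*K$ is
the reflection of $D(\V)$ onto the $\Aone$-local complexes. These form the
tensor triangulated quotient $\DMe$ of $D(\V)$.

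\item[(M3)] The category $\DM$ is the stable homotopy category of spectra
$E=(E_n,\,E_n\otimes G\to E_{n+1})$ of complexes of sheaves. Sums and cones are
formed levelwise. The shift $(\sh E)_n=E_{n+1}$ is an autoequivalence, and the
objects $\sh^{-n}\Sigma^\infty Z$, for $n\geq0$ and $Z\in\Smk$, are compact
generators. Call $E$ an \emph{$\Omega$-spectrum} if every $E_n$ is $\Aone$-local
and every $E_n\to\ROm E_{n+1}$ is invertible. For such $E$,
$$\Hom_{\DM}(\sh^{-n}\Sigma^\infty Z,E[i])=H^i(Z,E_n).$$

\item[(M4)] The category $\DM$ is tensor triangulated, and
$\Sigma^\infty:\DMe\to\DM$ is strong monoidal. The object $G$ becomes
invertible, and $\sh^{-n}\Sigma^\infty Z\cong\Sigma^\infty Z\otimes G^{-n}$.
There is a strong monoidal triangulated functor $SH(k)\to\DM$ which preserves
sums and takes $\Sigma^\infty Z_+$ to $\Sigma^\infty Z$ (see
also~\cite[Corollary~1.2]{Rob}).
\end{enumerate}

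We assume that $\A$ has the \emph{cancellation property}. In the present
notation, this says that $C_*Y\to\ROm\,C_*(Y\otimes G)$ is invertible in $D(\V)$
for every $Y\in\Smk$. In particular, the spectrum $C_*\Sigma^\infty Y$, which is
isomorphic to $\Sigma^\infty Y$ in $\DM$, is an $\Omega$-spectrum.

For a triangulated category $\mathcal D$ with sums, we identify
$\mathcal D[1/p]$ with the full subcategory of objects on which $p$ is
invertible. The localization $\mathcal D\to\mathcal D[1/p]$ takes compact
generators to compact generators. It tensors the groups of morphisms out of
compact objects with $\mathbb Z[1/p]$.

\section{Enriched functors and fibrant replacements}

Let $\Sm$ be the full $\V$-subcategory of $\V$ on the smooth schemes, and $\CC$
the one on the schemes $\Gm^{\times n}$, $n\geq0$. The letter $\B$ stands for
either of them. The enriched functors $\B\to\V$ form a Grothendieck category
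$[\B,\V]$, in which exactness is tested pointwise~\cite{AG}. Hence every complex
$F$ in $[\B,\V]$ has a K-injective resolution~\cite{Se}.

Enriched functors extend uniquely to direct summands. We therefore allow
summands of objects of $\B$, such as $G^n$, as arguments. The composite
$W\to[U,U\otimes W]\to[F(U),F(U\otimes W)]$ is adjoint to the \emph{assembly map}
$$s_{U,W}:F(U)\otimes W\to F(U\otimes W).$$
This map is natural in $F$ and enriched natural in $U$ and $W$. It is also
associative: $s_{U,W\otimes W'}=s_{U\otimes W,W'}\circ(s_{U,W}\otimes1)$.

Put $h^U=[U,-]$. For a complex of sheaves $K$, the enriched Yoneda lemma gives
\begin{equation}\label{yoneda}
\Hom^\bullet(h^U\otimes K,F)=\Hom^\bullet(K,F(U)).
\end{equation}

\begin{conv}\label{conv}
Call $F$ \emph{pointwise fibrant} if all the complexes $F(U)$ are locally
fibrant. As the definition of strict locality requires, we take $\A$ to be such
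that every $F$ admits a quasi-isomorphism $F\to F^f$ to a pointwise fibrant
complex.
\end{conv}

\begin{lem}\label{hom}
Every K-injective complex in $[\B,\V]$ is pointwise fibrant. For any complex $F$,
$$\Hom_{D([\B,\V])}(h^U\otimes Z,F[n])=H^n(Z,F(U)).$$
\end{lem}

\begin{proof}
If $J$ is K-injective, then $J\to J^f$ has a left inverse up to homotopy. So
$\Hom^\bullet(Q,J(U))$ is a homotopy retract of an acyclic complex. The formula
follows by applying~\eqref{yoneda} and (M1) to a K-injective resolution of $F$.
\end{proof}

The next lemma serves only to verify the convention in examples. The
decomposition by supports in its proof goes back to~\cite[\S3.1]{V}; see
also~\cite[\S4]{BV} and~\cite[\S10.1]{DK}.

\begin{lem}\label{examples}
Convention~\ref{conv} is satisfied by finite correspondences, Milnor--Witt
correspondences and $K_0^\oplus$-correspondences, with coefficients in any flat
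commutative ring.
\end{lem}

\begin{proof}
We show that $M\otimes Q$ is acyclic for every sheaf $M$ and every Nisnevich
complex $Q=(U'\to U\oplus X'\to X)$. Then every $h^W\otimes Q$ is acyclic, and
K-injective complexes are pointwise fibrant by~\eqref{yoneda}.

Let $T$ be the henselization of a smooth scheme at a point. Write $c(W)$ for the
covariant functor $Y\mapsto\A(T,Y\times W)$ on $\A$. The stalk of $M\otimes W$
at $T$ is the coend $\int^YM(Y)\otimes c(W)(Y)$. It is thus enough to show that
the complex of functors $c(Q)$ is contractible. It is acyclic, because each
$Y\times Q$ is a Nisnevich complex.

In all three cases, correspondences from $T$ are given by cycles or coherent
sheaves whose support is finite over $T$. Such a support is a finite disjoint
union of local schemes, and the cycle or sheaf splits accordingly. For $W$ over
$X$ we get
$$c(W)=\bigoplus_{x\in X}c_x(W),$$
where $c_x(W)$ is given by the supports all of whose closed points lie over $x$.
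Each $c_x(W)$ is a subfunctor. Indeed, for $f\in\A(Y,Y')$, the composite
$(f\otimes1)\circ\alpha$ is supported on the image of
$\operatorname{supp}\alpha\times_Y\operatorname{supp}f$, and this fibre product
is finite over $\operatorname{supp}\alpha$.

If $x\in U$, the supports in question lie entirely over $U$. Then
$c_x(U)=c_x(X)$ and $c_x(U')=c_x(X')$, so $c_x(Q)$ is contractible. If
$x\notin U$, then $c_x(Q)$ is the acyclic two-term complex $c_x(X')\to c_x(X)$,
which is again contractible.
\end{proof}

\begin{rem}\label{flatremark}
In~\cite[\S\S3--4]{B1} the replacements $F^f$ are asserted to exist for every
$\A$. That argument rests on~\cite[Lemma~3.6]{B1}, which deduces the flatness of
projective $\A$-presheaves from the symmetry of $\mathrm{Tor}$. Since this
symmetry itself requires the flatness, we do not quote the assertion.
\end{rem}

\section{Statements of the main theorems}

Consider the following families of morphisms. In the first three, $U$ runs over
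all objects of $\B$. The fourth runs over the elementary Nisnevich squares.
\begin{align*}
\Aone_1&:\quad h^U\otimes\Aone\to h^U,\\
\tau&:\quad h^{U\otimes G}\otimes G\to h^U,\\
\Aone_2&:\quad h^U\to h^{U\times\Aone},\\
Nis&:\quad\Cone(h^X\to h^{X'})\to\Cone(h^U\to h^{U'}).
\end{align*}
Let $\sim$ be the union of the first two families if $\B=\CC$, and of all four
if $\B=\Sm$.

\begin{dfn}
A complex $F$ is \emph{strictly local} for a family if the enriched Hom into
$F^f$ takes every member of the family to a quasi-isomorphism of complexes of
sheaves. The strictly $\sim$-local complexes form the full subcategory $\DM[\B]$
of $D([\B,\V])$.
\end{dfn}

The enriched Hom from $h^U\otimes Z$ to $F^f$ is $[Z,F^f(U)]$. Hence strict
locality for the four families means, respectively:
\begin{enumerate}
\item[(L1)] every $F(U)$ is $\Aone$-local;
\item[(L2)] (cancellation) the adjoint $F(U)\to\ROm F(U\otimes G)$ of $s_{U,G}$
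is invertible in $D(\V)$ for every $U$;
\item[(L3)] every $F(U\times\Aone)\to F(U)$ is a quasi-isomorphism;
\item[(L4)] the total complex of $F(Q)$ is acyclic for every Nisnevich
complex $Q$.
\end{enumerate}
Condition (L2) passes to summands and finite sums of arguments $U$. Each
$\Gm^{\times n}$ is a finite sum of powers of $G$. So for $\B=\CC$ it is
equivalent to require (L2) only for $U=G^n$, as is done in~\cite{B1}.

The \emph{evaluation} $ev\,F$ is the spectrum $(F(G^n))_{n\geq0}$ with structure
maps $s_{G^n,G}$. This construction takes quasi-isomorphisms to levelwise
quasi-isomorphisms, and it commutes with sums and cones. It therefore defines a
triangulated functor $ev:D([\B,\V])\to\DM$ which preserves sums.

Let $D([\B,\V])/{\sim}$ be the quotient by the localizing subcategory generated
by the objects $\Cone(f)\otimes Z$, with $f$ in $\sim$ and $Z\in\Smk$.

\begin{lem}\label{basic}
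The subcategory $\DM[\B]$ is localizing, and it maps by an equivalence to
$D([\B,\V])/{\sim}$. For $F\in\DM[\B]$, the spectrum $ev\,F$ is an
$\Omega$-spectrum. It vanishes in $\DM$ if and only if all the $F(G^n)$ are
acyclic.
\end{lem}

\begin{proof}
By Lemma~\ref{hom} and (M1), the objects $h^U\otimes Z$ are compact generators
of $D([\B,\V])$. By the same lemma, $\DM[\B]$ is the right orthogonal of the
shifts of the compact objects $\Cone(f)\otimes Z$. The first assertion is
therefore Bousfield localization at a set of compact objects~\cite[\S1]{N}. The
others follow from (L1), (L2) and (M3).
\end{proof}

\begin{thm}\label{cthm}
Evaluation gives an equivalence of compactly generated triangulated categories
$$D([\CC,\V])/{\sim}\ \simeq\ \DM[\CC]\xrightarrow{\ ev\ }\DM.$$
\end{thm}

\begin{thm}\label{mainthm}
Evaluation gives an equivalence of compactly generated triangulated categories
$$(D([\Sm,\V])/{\sim})[1/p]\ \simeq\ \DM[\Sm][1/p]\xrightarrow{\ ev\ }\DM[1/p].$$
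\end{thm}

These are proved in Sections~\ref{first} and~\ref{second} respectively.

\section{Proof of Theorem \ref{cthm}}\label{first}

Until the last paragraph of this section, $\B$ is either $\CC$ or $\Sm$. Define
the \emph{shift} of $F$ by $(SF)(U)=F(G\otimes U)$. The functor $S$ is exact,
and $ev\circ S=\sh\circ\,ev$.

\begin{lem}\label{shift}
The functor $S$ is an autoequivalence of $\DM[\B]$.
\end{lem}

\begin{proof}
The shift preserves each condition defining $\DM[\B]$. This is because
$G\otimes U$ is a summand of $\Gm\times U$, and $\Gm\times Q$ is a Nisnevich
complex.

Put $\omega F=\Omega\circ J$, where $J$ is a K-injective resolution of $F$. This
is an endofunctor of $D([\B,\V])$, and $(\omega F)(U)=\ROm F(U)$ by
Lemma~\ref{hom}. In particular, $\Omega F\to\omega F$ is invertible whenever $F$
is pointwise fibrant. The functor $\ROm$ is triangulated and preserves
$\Aone$-local complexes, so $\omega$ preserves (L1), (L3) and (L4). It also
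preserves (L2): the cancellation map of $\Omega J$ is $\Omega$ applied to that
of $J$, followed by the interchange of the two factors of $\Omega\Omega$.

Now let $J\in\DM[\B]$ be K-injective. The adjoints of the maps $s_{U,G}$,
combined with the symmetry $U\otimes G\cong G\otimes U$, form a morphism of
enriched functors
$$J\to\Omega SJ=S\Omega J.$$
It is natural in $J$, and it is a quasi-isomorphism by (L2). Since $J$ and $SJ$
are pointwise fibrant, its target represents both $\omega SJ$ and $S\omega J$.
Thus $\omega$ is inverse to $S$.
\end{proof}

For $Z\in\Smk$, let $P_Z$ be the enriched motive $U\mapsto C_*(Z\otimes U)$.

\begin{lem}\label{motive}
We have $P_Z\in\DM[\B]$ and $ev\,P_Z\cong\Sigma^\infty Z$. For every
$F\in\DM[\B]$, the map
$$ev:\Hom(P_Z,F)\to\Hom(ev\,P_Z,ev\,F)$$
is bijective.
\end{lem}

\begin{proof}
Conditions (L1), (L3) and (L4) for $P_Z$ follow from (M2) and the acyclicity of
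$Z\times Q$. Condition (L2) is the cancellation property of $\A$. By definition,
$ev\,P_Z=C_*\Sigma^\infty Z$.

By (M2), $C_*$ acts pointwise on $D([\B,\V])$, and both natural maps
$C_*\to C_*C_*$ are invertible. Hence $C_*$ is the reflection onto the complexes
satisfying (L1). Since $P_Z=C_*(h^{pt}\otimes Z)$, Lemma~\ref{hom} gives
$$\Hom(P_Z,F)=\Hom(h^{pt}\otimes Z,F)=H^0(Z,F(pt)).$$
Since $ev\,F$ is an $\Omega$-spectrum, (M3) gives
$$\Hom(ev\,P_Z,ev\,F)=\Hom(\Sigma^\infty Z,ev\,F)=H^0(Z,F(pt)).$$
Under these identifications, both $f$ and $ev(f)$ correspond to the composite of
$Z\to P_Z(pt)$ with $f(pt)$.
\end{proof}

\begin{prop}\label{adjoint}
The functor $ev:\DM[\B]\to\DM$ has a fully faithful left adjoint $\lambda$. The
cone $N$ of any counit $\lambda\,ev\,F\to F$ has $N(G^n)$ acyclic for all
$n\geq0$.
\end{prop}

\begin{proof}
Let $\LL\subset\DM[\B]$ consist of those $P$ for which
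$\Hom(P,F)\to\Hom(ev\,P,ev\,F)$ is bijective for all $F\in\DM[\B]$. It is a
localizing subcategory, because $ev$ is triangulated and preserves sums. It
contains every $P_Z$ by Lemma~\ref{motive}. It is stable under $S^{-1}$, because
$ev\circ S=\sh\circ\,ev$ and both $S$ and $\sh$ are equivalences.

The restriction of $ev$ to $\LL$ is fully faithful, so its essential image is
localizing. This image contains the generators
$\sh^{-n}\Sigma^\infty Z\cong ev\,S^{-n}P_Z$, hence is all of $\DM$. Let
$\lambda:\DM\to\LL$ be an inverse equivalence. By the definition of $\LL$, it is
left adjoint to $ev$. The unit is invertible, so $ev$ inverts the counit. Thus
$ev\,N=0$, and Lemma~\ref{basic} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cthm}]
Every object of $\CC$ is a finite sum of powers of $G$. So for $\B=\CC$ the cones
in Proposition~\ref{adjoint} vanish, and $ev$ is an equivalence. Compact
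generation is inherited from $\DM$, and the description as a quotient is
Lemma~\ref{basic}.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{second}

In view of Proposition~\ref{adjoint}, we need the following vanishing statement.

\begin{prop}\label{vanishing}
Let $F\in\DM[\Sm][1/p]$. If $F(G^n)$ is acyclic for all $n\geq0$, then $F=0$.
\end{prop}

The geometric input is due to Riou~\cite[Corollary~B.2]{LYZ} for perfect fields,
and to Elmanto--Khan~\cite[Theorem~3.2.1]{EK} in general.

\begin{thm}\label{riou}
For every $X\in\Smk$, the object $\Sigma^\infty X_+$ of $SH(k)[1/p]$ has a strong
dual.
\end{thm}

Let $\TT$ be the tensor triangulated category of compact objects of $\DMe[1/p]$.
We keep the symbols $X$ and $G$ for the corresponding objects of $\TT$. Tensor
products of motives are understood to be derived.

\begin{lem}\label{dual}
For every $X\in\Smk$ there are $d\geq0$, $Y\in\TT$, and morphisms
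$\eta:G^d\to Y\otimes X$ and $\varepsilon:X\otimes Y\to G^d$ in $\TT$, such that
$$u=(\varepsilon\otimes1)\circ(1\otimes\eta):X\otimes G^d\to G^d\otimes X$$
is invertible.
\end{lem}

\begin{proof}
Each $C_*\Sigma^\infty Z$ is an $\Omega$-spectrum. By (M3), $\Sigma^\infty$ is
therefore fully faithful on shifts of smooth schemes, and hence on $\TT$. As
$\TT$ is idempotent complete, we may regard it as a thick subcategory of
$\DM[1/p]$. The increasing union of the subcategories $\TT\otimes G^{-d}$ is
thick and contains the compact generators. So it contains every compact object.

By Theorem~\ref{riou} and (M4), $X$ has a strong dual $X^\vee$ in $\DM[1/p]$. It
is compact, because the unit is compact. Thus $Y=X^\vee\otimes G^d$ lies in $\TT$
for some $d$. Tensor the coevaluation and the evaluation of $X$ with $G^d$ to
obtain $\eta$ and $\varepsilon$. By the triangle identity, $u$ is the symmetry
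isomorphism.
\end{proof}

\begin{lem}\label{extend}
Every $F\in\DM[\Sm][1/p]$ induces a functor $F:\TT\to\DMe[1/p]$. The assembly maps
extend to natural associative morphisms $s:F(M)\otimes N\to F(M\otimes N)$ for
$M,N\in\TT$.
\end{lem}

\begin{proof}
We first recall the usual presentation of $\TT$. Let $\mathcal J\subset K^b(\A)$
be the thick subcategory generated by $\emptyset$, the Nisnevich complexes, and
the complexes $U\times\Aone\to U$. It is a tensor ideal. By the Brown--Gersten
lemma~\cite[Lemma~3.1.18]{MV}, $\DMe$ is the quotient of the derived category of
$\A$-presheaves by the localizing subcategory generated by $\mathcal J$. By
Neeman's theorem~\cite[Theorem~2.1]{N}, its compact objects form the idempotent
completion of $K^b(\A)/\mathcal J$. Hence $\TT$ arises from $K^b(\A)$ in three
steps: divide by $\mathcal J$, tensor the morphism groups with $\mathbb Z[1/p]$,
and split idempotents.

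For a bounded complex $M$ in $\A$, define $F(M)$ by applying $F$ termwise and
taking the total complex. Totalizing the assembly maps gives natural associative
chain maps $F(M)\otimes N\to F(M\otimes N)$. Precompose them with the maps
$F(M)\otL N\to F(M)\otimes N$ of (M1). We obtain a triangulated functor
$F:K^b(\A)\to\DMe[1/p]$, together with natural associative morphisms $s$.

This functor kills $\mathcal J$, by (L3), (L4) and $F(\emptyset)=0$. Its target
is $\mathbb Z[1/p]$-linear and idempotent complete, so it extends to $\TT$.
Natural transformations between such functors extend uniquely through each of the
three steps. Applying this in each variable extends $s$ and preserves its
associativity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{vanishing}]
Let $X\in\Smk$, and choose $d$, $Y$, $\eta$, $\varepsilon$ as in
Lemma~\ref{dual}. By Lemma~\ref{extend}, the following diagram in $\DMe[1/p]$
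commutes:
$$\xymatrix@C=3.6pc{
F(X)\otimes G^d\ar[r]^-{(s\otimes1)(1\otimes\eta)}\ar[d]_s&
F(X\otimes Y)\otimes X\ar[r]^-{F(\varepsilon)\otimes1}\ar[d]_s&
F(G^d)\otimes X\ar[d]_s\\
F(X\otimes G^d)\ar[r]^-{F(1\otimes\eta)}&
F(X\otimes Y\otimes X)\ar[r]^-{F(\varepsilon\otimes1)}&
F(G^d\otimes X).}$$
The left square uses associativity and naturality in the second variable. The
right square uses naturality in the first.

The bottom row is the isomorphism $F(u)$, and the upper right corner is zero.
Hence the left vertical map is zero, and so is its adjoint
$$F(X)\to(\ROm)^dF(X\otimes G^d).$$
By associativity, this adjoint is a composite of $d$ cancellation maps, with
powers of $\ROm$ applied to them. It is invertible by (L2). Therefore $F(X)$ is
acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The functors $\lambda$ and $ev$ of Proposition~\ref{adjoint} are additive. They
therefore restrict to an adjunction between $\DM[1/p]$ and $\DM[\Sm][1/p]$, whose
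unit is invertible. The cone of each counit lies in $\DM[\Sm][1/p]$ and is acyclic
at every $G^n$. By Proposition~\ref{vanishing} it is zero, so $ev$ is an
equivalence. Compact generation is inherited from $\DM[1/p]$, and the description
as a quotient is Lemma~\ref{basic}.
\end{proof}

\section{The range of the cancellation axiom}

This section justifies point (a) of the introduction. It is not used in the
proofs above.

\begin{prop}\label{counter}
Let $k=\mathbb C$ and let $\A$ be the category of finite correspondences. There
is a nonzero enriched functor $F:\Sm\to\V$ which satisfies {\rm(L1)}, {\rm(L3)}
and {\rm(L4)} and vanishes on $\CC$. In particular, $F$ satisfies cancellation at
every $G^n$, and $ev\,F=0$. Hence Theorem~\ref{mainthm} fails if $\tau$ is
restricted to the objects $U=G^n$.
\end{prop}

\begin{proof}
Let $E$ be an elliptic curve. The presheaf of morphisms to $E$ has transfers,
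given by summation in $E$~\cite[\S3]{SS}. So does its quotient
$$R(U)=E(U)/\{\text{locally constant maps}\}.$$
We use three classical facts~\cite[\S\S2--3]{Mi}.
\begin{enumerate}
\item[(i)] A rational map from a smooth variety to $E$ is a morphism. So $R$
inverts dense open immersions.
\item[(ii)] Every morphism $\Aone\to E$ is constant.
\item[(iii)] For smooth connected $Z$ and $U$, every morphism $Z\times U\to E$
has the form $f(z)+g(u)$. This is the rigidity theorem, applied by means of (i)
to smooth compactifications.
\end{enumerate}

Put $L(U)=\Hom(R(U),\mathbb Q)$, a covariant additive functor on $\A$. Let $F(U)$
be the constant sheaf with transfers with value $L(U)$. A section of $[U,W]$ over
$Z$ is a correspondence $\alpha:Z\times U\to W$. For $z\in Z(\mathbb C)$, put
$\alpha_z=\alpha\circ(z\times1_U)$. By (iii), the function
$z\mapsto L(\alpha_z)$ is constant on each component of $Z$. It thus defines a
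section of $[F(U),F(W)]$ over $Z$.

This rule is compatible with transfers in $Z$, with identities and with
composition. Indeed, these assertions can be checked at closed points. There they
hold because a correspondence from a point is an integral combination of points,
and because $(\beta\circ\alpha)_{(z',z)}=\beta_{z'}\circ\alpha_z$. So $F$ is an
enriched functor.

Constant sheaves are $\Aone$-local, which gives (L1). Facts (ii) and (iii) give
(L3). For (L4) we may assume that $X$ is connected. If $U\neq\emptyset$, then
$U\subset X$ and $U'\subset X'$ are dense, and (i) applies. If $U=\emptyset$, then
$U'=\emptyset$ and $X'\cong X$. Finally, $R(\Gm^{\times n})=R(\mathbb A^n)=0$,
whereas $F(E)\neq0$ because the identity of $E$ has infinite order in $R(E)$.
\end{proof}

\begin{rem}
Suppose that, for some $k$ and $\A$, the second reconstruction theorem does hold
with the restricted family $\tau$. Then $ev$ is an equivalence both on the
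resulting category and on its full subcategory $\DM[\Sm][1/p]$, so the two
categories coincide. Thus, whenever the statement with restricted $\tau$ is true,
it describes the same equivalence as Theorem~\ref{mainthm}.
\end{rem}

\end{document}
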